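\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\M}{\mathsf M}
\newcommand{\W}{\mathsf W}
\newcommand{\I}{\mathsf I}
\newcommand{\V}{\mathsf V}
\newcommand{\Q}{\mathsf Q}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\K}{\mathsf K}
\newcommand{\rL}{\mathsf L}
\newcommand{\rP}{\mathsf P}
\newcommand{\rS}{\mathsf S}
\newcommand{\tf}{\times_{\!f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ir}{\mathrm i}
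\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title{\bf Fusion in the periodic Temperley--Lieb algebra:\\ all products of irreducible families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ikhlef and Morin-Duchesne defined a fusion product on families of modules over the enlarged periodic Temperley--Lieb algebra with loop weight $-q-q^{-1}$, and showed that it is a commutative and associative bifunctor. Products of irreducible families have since been decomposed when $q$ is not a root of unity and both factors are proper quotients of standard families.\medskip

We decompose the fusion of any two irreducible families into indecomposable ones, for every $q\in\C^\times$. An irreducible family occurs at most once in the head of such a product, and we give an explicit criterion for its occurrence. The criterion comes from a product formula for the three-point coupling of a Graham--Lehrer singular vector. We also prove the conjectured presentation of the fusion of any number of families.
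\end{abstract}

\tableofcontents

\section{Introduction}

The Temperley--Lieb algebras govern many solvable lattice models in two dimensions, among them the loop, Potts and RSOS models. Around a point in the bulk, the relevant algebra is the enlarged periodic one, $\mathcal E\mathsf{PTL}_N(\beta)$, with $\beta=-q-q^{-1}$. A local operator corresponds to a module over this algebra, and the operator product expansion to a product of modules, called \emph{fusion}. Graham and Lehrer \cite{GL98} obtained the irreducible modules as the heads $\I_{k,x}$ of the standard modules $\W_{k,x}$, which have $2k$ defects and twist $x$. The basic question about a fusion product is therefore how the product of two modules $\I_{k,x}$ decomposes. This paper answers it for all values of the parameters.\medskip

Several fusion products have been proposed \cite{GS16,GJS18,BSA18,IMD22,IMD24}. We work with the product $\tf$ of Ikhlef and Morin-Duchesne \cite{IMD25}, which is defined on \emph{families} of modules, one module for each size $N$. They proved that $\tf$ is a distributive, commutative and associative bifunctor. They conjectured a presentation for the product of more than three families, and left open the computation of the products. Ikhlef \cite{I26} then showed that $\tf$ is braided monoidal. For $q$ not a root of unity, he also decomposed the product of two irreducible quotients of reducible standard families, and gave some related results on irreducible standard families. The same Clebsch--Gordan rules appear in Alqady's description of the Drinfeld centre of the generic Temperley--Lieb category \cite{A26}. Monoidal structures on annular representations are studied in general in \cite{DGG14,JY25}. To our knowledge, the products at roots of unity, which include percolation and dense polymers, have not been determined outside the semisimple sector of the RSOS models.\medskip

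We fix $q^{1/2}$ and denote by $\ell\in\{1,2,\dots,\infty\}$ the order of $q^2$. A \emph{label} is a pair $\kappa=(k,x)\in\frac12\Z\times\C^\times$, modulo $(k,x)\sim(-k,x^{-1})$. To a triple $\rho=(a,b,\eps)$, with $a,b\in\Z_{\ge1}$ and $\eps=\pm1$, we attach the two labels
\begin{equation}
\kappa_\rho=\big(\tfrac{a-b}2,-\eps q^{(a+b)/2}\big),\qquad
\kappa'_\rho=\big(\tfrac{a+b}2,-\eps q^{(a-b)/2}\big).
\end{equation}
We call $\rho$ a \emph{resonance} of $\kappa$ if $\kappa=\kappa_\rho$, and we call $\kappa$ and $\I_\kappa$ \emph{degenerate} if $\kappa$ has a resonance. The non-degenerate labels are those with $\I_\kappa=\W_\kappa$. With $J_a=\{1-a,3-a,\dots,a-1\}$, we define the multiset of labels
\begin{equation}\label{eq:rhokappa}
\rho\cdot(k,x)=\Big\{\big(k+\tfrac{A-B}2,\ \eps x q^{(A+B)/2}\big)\ \Big|\ A\in J_a,\ B\in J_b\Big\}.
\end{equation}
For $\ell=\infty$ and $a=b$, these labels were found in \cite{IMD24} from a different lattice construction. Our results, valid for all $q\in\C^\times$, are the following.
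\begin{enumerate}
\item[1)] The presentation of multiple fusion products conjectured in \cite{IMD25} is correct (Theorem~\ref{thm:multi}).
\item[2)] The space $\Hom(\I_{\kappa_1}\tf\I_{\kappa_2},\I_{\kappa_3})$ has dimension at most one. It is nonzero if and only if $k_1+k_2+k_3\in\Z$ and $\kappa_t\in\rho\cdot\kappa_s$ for every ordering $(r,s,t)$ of $\{1,2,3\}$ and every resonance $\rho$ of $\kappa_r$ (Theorem~\ref{thm:rules}).
\item[3)] The product of two degenerate irreducible families is an explicit finite direct sum of families with irreducible heads. At roots of unity it is in general not semisimple, and it is governed by three copies of the $\mathfrak{sl}_2$ rule (Theorem~\ref{thm:deg}).
\item[4)] The product of a degenerate and a non-degenerate irreducible family is also an explicit finite direct sum of families with irreducible heads. At roots of unity it is semisimple (Theorem~\ref{thm:mixed}).
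\item[5)] The product of two standard families has an explicit infinite filtration. It is indecomposable, except for $\W_{0,\ir}\tf\W_{0,\ir}$, which has two indecomposable summands (Theorem~\ref{thm:WW}).
\end{enumerate}

Some of the tools come from elsewhere. The proof of 2) starts from the uniqueness of the combinatorial map on a sphere with three punctures, as used in \cite{JNRR25}. It continues with a lattice version of Teschner's shift equations \cite{T95}, obtained by a skein computation in the style of \cite{FG00}. The proof of 3) follows the usual analysis of a Drinfeld centre through its two chiral subcategories \cite{M03}. Its chiral part overlaps with the fusion rules of the ordinary Temperley--Lieb algebra \cite{GV13,B15}.\medskip

The paper is organised as follows. Section~\ref{sec:std} recalls the standard families and their singular vectors, and Section~\ref{sec:multi} treats multiple products. In Section~\ref{sec:three}, we derive the product formula and the fusion rules. The decompositions are obtained in Sections~\ref{sec:deg} and~\ref{sec:nondeg}, with one special case deferred to Appendix~\ref{app}. Section~\ref{sec:concl} contains closing remarks.

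\section{Standard families and singular vectors}\label{sec:std}

\subsection{Diagrams and families}

\paragraph{Definitions.}
We use the notation of \cite{IMD25}. The space $\cL(N,N')$ is spanned by the connectivity diagrams on a ring with $N$ outer and $N'$ inner nodes, numbered counter-clockwise from a dashed line. Contractible loops have weight $\beta$. The diagrams are generated by the caps $c_j\in\cL(N-2,N)$ and the cups $c_j^\dag\in\cL(N,N-2)$, with $0\le j<N$. The rotation $\Omega$ joins the inner node $j+1$ to the outer node $j$, and $f\in\cL(0,0)$ is the non-contractible loop. We have $c_0=c_{N-1}\Omega$ and $c_0^\dag=\Omega c_1^\dag$. With $e_j=c_j^\dag c_j$, the braid generators are $b_j=q^{1/2}+q^{-1/2}e_j$ and $\bar b_j=b_j^{-1}$. The diagrams that avoid the dashed line form the ordinary Temperley--Lieb category $\cL_0$, whose tensor product $\otimes$ is juxtaposition.

A \emph{family} is a linear functor $N\mapsto\M(N)$ from the even or the odd part of $\cL$ to vector spaces. A \emph{TL-family} is defined in the same way from $\cL_0$. Every family is the cokernel of a map between direct sums of the projective families $\rL_N=\cL(\,\cdot\,,N)$. We write $\M^+=\M$, and $\M^-$ for the family in which $c_0$ and $c_0^\dag$ act with the opposite sign. The product $\tf$, recalled in Section~\ref{sec:multi}, is right exact and commutes with direct sums. It is commutative and monoidal, its unit is the vacuum family $\V$, and $\M^-\tf\M'\simeq(\M\tf\M')^-$ \cite{IMD25,I26}.

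\paragraph{Duality.}
Turning the ring inside out by an orientation-preserving map gives an anti-automorphism $\lambda\mapsto\lambda^*$ of $\cL$, with $\Omega^*=\Omega$, $f^*=f$ and $b_j^*=b_{N-j}$. It makes the dual spaces of the $\M(N)$ into a family $\M^\vee$. We also set
\begin{equation}
(\M,\M')=\bigoplus_N\M(N)\otimes\M'(N)\Big/\big(\lambda u\otimes v-u\otimes\lambda^*v\big).
\end{equation}
The dual of this vector space is $\Hom(\M,\M'^\vee)$.

\subsection{Standard and irreducible families}

A vector of $\M(2k)$ is \emph{singular} if every $c_j$ annihilates it. It has \emph{twist} $x$ if $\Omega$ acts on it as $x$, for $k>0$, or if $f$ acts on it as $x+x^{-1}$, for $k=0$. The family $\W_k$ is freely generated by a singular vector of size $2k$. Its endomorphism ring is $R_k=\C[z^{\pm1}]$ for $k>0$, where $z$ acts on the generator as $\Omega$, and $R_0=\C[f]$ with $f=z+z^{-1}$. Each $\W_k(N)$ is free over $R_k$, with a basis of $\binom N{N/2-k}$ link states. Setting $z=x$ gives the standard family $\W_{k,x}$. Thus $\Hom(\W_{k,x},\M)$ is the space of singular vectors of $\M(2k)$ with twist $x$.

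The family $\W_\kappa$ has a unique irreducible quotient $\I_\kappa$. Every irreducible family is of this form, and its label is read from its lowest nonzero space. In particular $\I_\kappa^\vee\simeq\I_\kappa$ and $\I_{k,x}^-\simeq\I_{k,-x}$. The central elements $F$ and $\bar F$ of \cite{IMD25} act on $\W_{k,x}$ as $u+u^{-1}$ and $\bar u+\bar u^{-1}$, where
\begin{equation}
u=q^kx,\qquad \bar u=q^{-k}x .
\end{equation}

\begin{Proposition}[Graham and Lehrer]\label{prop:GL}
\leavevmode
\begin{enumerate}
\item[\rm(i)] For each $\rho$ there is a homomorphism $\theta_\rho:\W_{\kappa'_\rho}\to\W_{\kappa_\rho}$, defined over $\C[q^{\pm1/2}]$. In the image of the generator, the coefficient of a link state whose arches are all nested is, up to sign, a power of $q^{1/2}$.
\item[\rm(ii)] The maximal subfamily of $\W_\kappa$ is the sum of the images of the $\theta_\rho$, over the resonances $\rho$ of $\kappa$.
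\end{enumerate}
\end{Proposition}

Part (i) is \cite[Theorem 3.4]{GL98}: the coefficients given there are monomials times forest polynomials, and the polynomial of a chain is $1$. Part (ii) follows from the injectivity of these maps and from \cite[Theorem 5.1]{GL98}, by which the composition factors of $\W_\kappa$ occur once each and are reached by composites of the $\theta_\rho$. See also \cite[Section 2]{PSA23}. The case $\beta=0$, $\kappa=(0,\ir)$ is set aside there, but it is immediate: $\W_\kappa(2)$ is then spanned by two singular vectors, and it generates $\W_\kappa(N)$ for all $N\ge2$. We denote the cokernel of $\theta_\rho$ by $\Q_\rho$.

\subsection{Adding a strand}

We say that a strand \emph{passes above} a diagram if each crossing is resolved with weight $q^{-1/2}$ when the strand turns right, and $q^{1/2}$ when it turns left. This is the Kauffman bracket, so it is invariant under regular isotopy. For $\lambda\in\cL(N,N')$, let $\cA_+(\lambda)\in\cL(N+1,N'+1)$ be obtained by adding a last strand along the dashed line, passing above $\lambda$. We define $\cA_-(\lambda)$ by inverting $q^{1/2}$. The family $\cA_\pm\M$ has the spaces $\M(N+1)$, on which $\lambda$ acts as $\cA_\pm(\lambda)$.

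\begin{Lemma}\label{lem:lower}
A singular vector of $\M(N+1)$ with twist $x$ is a singular vector of $(\cA_\pm\M)(N)$ with twist $q^{\mp1/2}x$.
\end{Lemma}
\begin{proof}
We have $\cA_+(c_j)=c_j$ for $j\geq1$, and both resolutions of $\cA_+(c_0)$ contain an arch between neighbouring inner nodes. Moreover, $\cA_+(\Omega)=\bar b_N\Omega$ and $\cA_+(f)=q^{-1/2}\Omega+q^{1/2}\Omega^{-1}$. The case of $\cA_-$ is the same.
\end{proof}

For $k\ge0$, write $(k,x)^+=(k+\frac12,q^{1/2}x)$. The lemma gives a homomorphism $\iota:\W_\kappa\to\cA_+\W_{\kappa^+}$ which sends generator to generator.

\section{Multiple fusion products}\label{sec:multi}

Let $\M_1,\dots,\M_p$ be families, and put $\widehat N_r=N_1+\dots+N_r$. Their $p$-fold product is spanned by the elements $\lambda\cdot(u_1\otimes\dots\otimes u_p)$, with $u_r\in\M_r(N_r)$ and $\lambda\in\cL(N,\widehat N_p)$, subject to
\begin{subequations}
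\begin{align}
(\lambda_1\otimes\dots\otimes\lambda_p)\cdot(u_1\otimes\dots\otimes u_p)&=\lambda_1u_1\otimes\dots\otimes\lambda_pu_p\qquad(\lambda_r\in\cL_0),\label{eq:rela}\\
\Omega\cdot(u_1\otimes\dots\otimes u_p)&=c_{\widehat N_{p-1}}\cdots c_{\widehat N_1}\cdot(\Omega u_1\otimes c_0^\dag u_2\otimes\dots\otimes c_0^\dag u_p)\qquad(N_1>0).\label{eq:relb}
\end{align}
\end{subequations}
For $p=2$, this is the definition of $\tf$. If we restrict $\lambda$ to $\cL_0$ and impose only \eqref{eq:rela}, we obtain the Day convolution $\M_1*\dots*\M_p$ of TL-families, which is associative and right exact. The comparison of the two products below is modelled on the forgetful functor of a Drinfeld centre, see \cite{DGG14,JY25}.

\begin{Theorem}\label{thm:multi}
For all $p\geq2$, the $p$-fold product is isomorphic to $(\cdots(\M_1\tf\M_2)\tf\cdots)\tf\M_p$. Its restriction to $\cL_0$ is $\M_1*\dots*\M_p$.
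\end{Theorem}
\begin{proof}
Cutting along the dashed line shows that every ring diagram has the form $\lambda(c_0^\dag)^r$ with $\lambda\in\cL_0$.

We first prove that $\M_1*\M_2\to\M_1\tf\M_2$ is bijective. By right exactness, we may take $\M_r=\rL_{N_r}$. By \cite[Theorem 2]{IMD25}, the target is then the space $\Lambda(N,N_1,N_2)$ of diagrams on a disc with two holes, each hole being tied to the outer boundary by a dashed line. Take a diagram that crosses these lines transversally, $r$ and $s$ times. Cutting along them writes it as $\lambda\cdot((c_0^\dag)^r\otimes(c_0^\dag)^s)$ with $\lambda\in\cL_0$, and we read this expression in $\M_1*\M_2$. Two transverse positions of a diagram differ by isotopies of the cut disc, and by the creation or removal of bigons with the dashed lines. A bigon corresponds to an identity $c_i(c_0^\dag)^{r+2}=c_{i'}^\dag(c_0^\dag)^r$ in one factor, with $i,i'\ge1$. By \eqref{eq:rela}, it does not change the element of $\M_1*\M_2$. We have thus defined a map, and it is inverse to the given one.

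For general $p$, the relations \eqref{eq:rela} and \eqref{eq:relb} hold in the iterated product, by induction on $p$. We therefore have maps
\[
\M_1*\dots*\M_p\longrightarrow(\text{$p$-fold product})\longrightarrow(\text{iterated product}).
\]
Their composite is bijective, by the case $p=2$ and the associativity of $*$. It remains to show that the first map is onto. Its image contains the generators and is stable under $\cL_0$, so it suffices to check stability under $c_0^\dag$. For $\lambda\in\cL_0$, we have $c_0^\dag\lambda=(\mathbf 1_1\otimes\lambda\otimes\mathbf 1_1)c_0^\dag$. Finally, $c_0^\dag\cdot(u_1\otimes\dots\otimes u_p)=\Omega\cdot(c_1^\dag u_1\otimes\dots\otimes u_p)$ lies in the image by \eqref{eq:relb}.
\end{proof}

\section{Three-point spaces and fusion rules}\label{sec:three}

\subsection{Diagrams on a sphere with three holes}

We define the \emph{three-point space} $\langle\M_1,\M_2,\M_3\rangle=(\M_1\tf\M_2,\M_3)$. Its dual is $\Hom(\M_1\tf\M_2,\M_3^\vee)$. By \cite[Theorem 2]{IMD25} and right exactness, it is spanned by the diagrams on a sphere with three holes, with a state of $\M_r$ in hole $r$, modulo sliding ring diagrams into the holes. Orientation-preserving homeomorphisms permute the holes arbitrarily. The three-point space is therefore symmetric in its arguments, naturally in each of them.

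A diagram is \emph{tight} if it has no closed loop, and no arch that can be deformed into the boundary. For $k_1+k_2+k_3\in\Z$, there is a tight diagram $\mu(k_1,k_2,k_3)$ with $2k_r$ nodes on hole $r$, unique up to powers of $\Omega$ at the holes. If $k_t>k_r+k_s$, it joins all the nodes of $r$ and $s$ to $t$, and has $k_t-k_r-k_s$ parallel \emph{chords} from $t$ to itself, which separate $r$ from $s$. If none of these three inequalities holds, it has no chord. Every diagram is obtained in exactly one way from one of the $\mu(k_1,k_2,k_3)$, by attaching to each hole $r$ a ring diagram with $2k_r$ bridges \cite[Appendix A.2]{IMD25}.

For a family $\X$, let $\X_{\le m}$ be the subfamily generated by the $\X(N)$ with $N\le2m$, and let $\mathrm{gr}_m\X=\X_{\le m}/\X_{\le m-1}$. Every homomorphism preserves this filtration.

\begin{Proposition}\label{prop:filt}
Let $\X=\W_{\kappa_1}\tf\W_{\kappa_2}$. For every $m\ge0$ with $k_1+k_2+m\in\Z$, we have $\mathrm{gr}_m\X\simeq\W_m$ and $(\X,\W_m)\simeq R_m$, both generated by $\mu(k_1,k_2,m)$. In particular, $\langle\W_{\kappa_1},\W_{\kappa_2},\W_{\kappa_3}\rangle$ has dimension one if $k_1+k_2+k_3\in\Z$.
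\end{Proposition}
\begin{proof}
By right exactness, $\X(N)$ is a quotient of $\Lambda(N,2k_1,2k_2)$. The diagrams with a trivial arch on hole $1$ or $2$ are set to zero, and $\Omega$ or $f$ on these holes is replaced by a scalar. Hence $\X(N)$ has the basis $\lambda\,\mu(k_1,k_2,m)$, where $m$ varies and $\lambda\in\cL(N,2m)$ has $2m$ bridges. A diagram of $\cL(N,2m)$ with fewer bridges factors through $2m-2$ nodes. By induction on $m$, the subfamily $\X_{\le m}$ is thus spanned by the basis vectors of index at most $m$. This gives $\mathrm{gr}_m\X\simeq\W_m$. Finally, $(\X,\W_m)$ is the quotient of $\X(2m)$ by the images of the $c_j^\dag$, which is $(\mathrm{gr}_m\X)(2m)$.
\end{proof}

\subsection{Shift relations}

In this subsection, we work over $\C[q^{\pm1/2},x_2^{\pm1},x_3^{\pm1}]$, with $q^{1/2}$, $x_2$ and $x_3$ indeterminates. All twists are units of this ring, and $\doteq$ denotes equality up to a unit. Labels are written with $k\ge0$.

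Let $\{r,s,t\}=\{1,2,3\}$, and fix a simple arc between the reference points of the holes $r$ and $s$. Adding a strand along this arc, above the diagram, defines a map $\langle\cA_+\M_r,\cA_+\M_s,\M_t\rangle\to\langle\M_r,\M_s,\M_t\rangle$, natural in the three families. Composing it with $\iota$ in the holes $r$ and $s$ gives
\[
\gamma_{rs}:\langle\W_{\kappa_r},\W_{\kappa_s},\W_{\kappa_t}\rangle\to\langle\W_{\kappa^+_r},\W_{\kappa^+_s},\W_{\kappa_t}\rangle .
\]

\begin{Lemma}\label{lem:shift}
In the bases of tight diagrams, we have $\gamma_{rs}\doteq1$ if $k_t\le k_r+k_s$, and $\gamma_{rs}\doteq1+q\,u_ru_s/u_t$ otherwise.
\end{Lemma}
\begin{proof}
Rotating the holes only changes a tight diagram by a unit. In the first case, we can therefore choose it disjoint from the arc, and the union is again tight.

In the second case, we choose it to meet the arc once on each of its $d=k_t-k_r-k_s$ chords. If two consecutive crossings are resolved by opposite turns, two neighbouring ends of chords become joined, and the term vanishes. There remains $q^{-d/2}\mu_R+q^{d/2}\mu_L$, where $\mu_R$ and $\mu_L$ are the tight diagrams with only right turns and only left turns.

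Draw $t$ as the outer boundary, with $r$ on the right, $s$ on the left and vertical chords. In $\mu_L$, the new node of $r$ is joined to the lower end of the nearest chord, and that of $s$ to the upper end of the nearest chord. In $\mu_R$, the words lower and upper are exchanged. Hence $\mu_R=\Omega^{-1}\mu_L(\Omega\otimes\Omega)=x_t^{-1}(q^{1/2}x_r)(q^{1/2}x_s)\,\mu_L$. It follows that $\gamma_{rs}\doteq1+q^{1-d}x_rx_s/x_t$, as claimed.
\end{proof}

\begin{Lemma}\label{lem:thetaplus}
Let $\rho=(a,b,\eps)$ with $a\ge b$, $\kappa=\kappa_\rho$ and $\kappa'=\kappa'_\rho$. There is a homomorphism $\theta^+:\W_{\kappa'^+}\to\W_{\kappa^+}$ such that $\iota\circ\theta_\rho=(\cA_+\theta^+)\circ\iota$.
\end{Lemma}
\begin{proof}
Write $\kappa=(k,x)$, $\kappa'=(m,x')$ and $N=2m$. Let $w\in\W_{\kappa^+}(N+1)$ be the image of the generator under $\iota\circ\theta_\rho$. We must show that $w$ is singular with twist $q^{1/2}x'$. We know that $c_jw=0$ for $1\le j<N$, and that $\bar b_N\Omega w=x'w$.

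In the diagram $Y_N=\Omega b_1\cdots b_{N-1}$, the last strand winds once around the ring, above the others. It acts on a singular vector of twist $y$ as $q^{(N-1)/2}y$. Therefore $\cA_+(Y_N)w=q^{m-1/2}x'w$. Since the added strand lies on top, the $Y$'s commute with every $\cA_+(\lambda)$. Evaluating on the generator of $\W_{\kappa^+}$, we obtain $Y_{N+1}w=q^{k+1/2}xw$.

In $Y_{N+1}\cA_+(Y_N)$, the last two strands wind around the ring in parallel. A cap on these two strands can be pulled back, so that $c_NY_{N+1}\cA_+(Y_N)=c_N$. Applied to $w$, this gives $(q^{2(k+m)}-1)\,c_Nw=0$. The module is free, so $c_Nw=0$. Then $\Omega w=x'b_Nw=q^{1/2}x'w$, and $c_0w=c_N\Omega w=0$.
\end{proof}

\subsection{The product formula}

The map $\theta_\rho$ induces a map
\[
\langle\W_{\kappa'_\rho},\W_{\kappa_2},\W_{\kappa_3}\rangle\to\langle\W_{\kappa_\rho},\W_{\kappa_2},\W_{\kappa_3}\rangle .
\]
In the bases of tight diagrams, it is multiplication by a Laurent polynomial $C_\rho$. We set $D_+=k_2+k_3$, $D_-=|k_2-k_3|$ and $y_+=x_2x_3$. We also set $y_-=x_2/x_3$ if $k_2\ge k_3$, and $y_-=x_3/x_2$ otherwise.

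\begin{Proposition}\label{prop:product}
Let $\rho=(a,b,\eps)$ with $a\ge b$, and let $k=\frac{a-b}2$ and $m=\frac{a+b}2$. Then
\begin{equation}\label{eq:product}
C_\rho\doteq\prod_{\sigma=\pm}\ \prod_{s=\max(k,D_\sigma)}^{m-1}\big(1-\eps\,q^{2s+1-a-D_\sigma}\,y_\sigma\big),
\end{equation}
where $s$ increases in integer steps. The polynomial for $(b,a,\eps)$ is obtained by inverting $q^{1/2}$. For every $\rho$, we have
\begin{equation}\label{eq:roots}
C_\rho\doteq\prod_{(k_3,\xi)\in\rho\cdot\kappa_2}(x_3-\xi)\quad(k_3>0),\qquad
C_\rho\doteq\prod_{(0,\xi)\in\rho\cdot\kappa_2}(x_3+x_3^{-1}-\xi-\xi^{-1})\quad(k_3=0).
\end{equation}
\end{Proposition}
\begin{proof}
To prove \eqref{eq:product}, we may assume by symmetry that $k_2\ge k_3$. We fix $\kappa_3$ and write $C_\rho=C(k_2,x_2)$.

Suppose first that $k_2-k_3\ge m$. In $\mu(m,k_2,k_3)$, the $2m$ nodes of hole $1$ are joined to hole $2$ by parallel segments. Only one of the gaps between them is non-trivial, namely the one that leads to hole $3$. A link state with an innermost arch in any other gap produces a trivial arch on hole $2$, and contributes zero. The only remaining link state has all its arches nested around the special gap. It produces a tight diagram, so $C\doteq1$ by Proposition~\ref{prop:GL}(i).

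In general, we reach the labels $(k_2+1,qx_2)$ and $\kappa_3^+$ in two ways. The first is to apply $\gamma_{12}\gamma_{23}$, starting from $(k_2,x_2)$. The second is to apply $\gamma_{13}$, starting from $(k_2+1,qx_2)$. In hole $1$, we put $\kappa_\rho$ or $\kappa'_\rho$, with $2h=2k$ or $2h=2m$ defects. Both labels have the same value $u_1=-\eps q^a$. By Lemma~\ref{lem:shift} and $k_2\geq k_3$, the two maps are multiplication by
\[
G(h)\doteq\begin{cases}1+qu_2u_3/u_1&h>k_2+k_3,\\1&\text{otherwise,}\end{cases}
\qquad
H(h)\doteq\begin{cases}1+qu_2/(u_1u_3)&h\le k_2-k_3,\\1&\text{otherwise.}\end{cases}
\]
Let $C^+$ be the coefficient of the map induced by $\theta^+$ at the final labels. Naturality and Lemma~\ref{lem:thetaplus} give
\[
G(k)\,C(k_2,x_2)\doteq G(m)\,C^+,\qquad H(k)\,C(k_2+1,qx_2)\doteq H(m)\,C^+ .
\]
We eliminate $C^+$. The ratio $C(k_2,x_2)/C(k_2+1,qx_2)$ then contains the factor $1+qu_2u_3/u_1$ if $k\le D_+<m$, the factor $1+qu_2/(u_1u_3)$ if $k\le D_-<m$, and nothing else. Each further step increases $D_\pm$ by one and multiplies $u_2$ by $q^2$. Iterating until $k_2-k_3\ge m$ yields \eqref{eq:product}.

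Inverting $q^{1/2}$ preserves $\beta$ and exchanges $a$ with $b$, both in the labels and in \eqref{eq:rhokappa}. It thus remains to prove \eqref{eq:roots} for $a\geq b$. The factors with $\sigma=+$ correspond to the representative $(-k_3,x_3^{-1})$ of $\kappa_3$, and those with $\sigma=-$ to $(k_3,x_3)$. Write this representative as $(k_2+\Delta,\xi)$, so that $|\Delta|=D_\sigma$. The factor of index $s$ vanishes at $\xi=\eps x_2q^{B+\Delta}$, where $B=2s+1-a$ if $\Delta\le0$, and $B=a-1-2s$ if $\Delta>0$. Put $A=B+2\Delta$. The condition $k\le s<m$ is equivalent to $B\in J_b$, and the condition $s\ge|\Delta|$ is then equivalent to $A\in J_a$. For $k_3=0$, each pair $(A,B)$ contributes one factor for each $\sigma$.
\end{proof}

\subsection{Fusion rules}

The prefactors in Proposition~\ref{prop:product} are units, so the formulas specialise to every $q\in\C^\times$.

\begin{Theorem}\label{thm:rules}
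For $r=1,2,3$, let $\mathcal S_r$ be a set of resonances of $\kappa_r$, and let $\M_r$ be the quotient of $\W_{\kappa_r}$ by the images of the $\theta_\rho$ with $\rho\in\mathcal S_r$. Then $\dim\Hom(\M_1\tf\M_2,\M_3^\vee)\le1$. Equality holds if and only if $k_1+k_2+k_3\in\Z$ and
\begin{equation}\label{eq:criterion}
\kappa_t\in\rho\cdot\kappa_s\qquad\text{for all }\{r,s,t\}=\{1,2,3\}\text{ and all }\rho\in\mathcal S_r .
\end{equation}
Taking all the resonances gives the dimension of $\Hom(\I_{\kappa_1}\tf\I_{\kappa_2},\I_{\kappa_3})$.
\end{Theorem}
\begin{proof}
The space $\langle\M_1,\M_2,\M_3\rangle$ is the quotient of $\langle\W_{\kappa_1},\W_{\kappa_2},\W_{\kappa_3}\rangle$ by the images of the maps induced by the $\theta_\rho$. The latter space is zero if the parities do not match, and is one-dimensional otherwise. By \eqref{eq:roots}, the map induced by $\rho\in\mathcal S_r$ vanishes exactly when $\kappa_t\in\rho\cdot\kappa_s$. The last claim follows from Proposition~\ref{prop:GL}(ii) and $\I_\kappa^\vee\simeq\I_\kappa$.
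\end{proof}

\begin{Corollary}\label{cor:QW}
For all $\rho$ and $\kappa$, the family $\Q_\rho\tf\W_\kappa$ has a filtration whose factors are the $ab$ families $\W_{\kappa'}$ with $\kappa'\in\rho\cdot\kappa$.
\end{Corollary}
\begin{proof}
This family is the cokernel of $\theta_\rho\tf\mathrm{id}$. By Proposition~\ref{prop:filt}, that map acts on $\mathrm{gr}_m\simeq\W_m$ as multiplication by the polynomial \eqref{eq:roots}, with $k_3=m$ and $x_3=z$. This polynomial is nonzero, so the action is injective. By the snake lemma, the cokernel is filtered by the $\W_m/C_\rho\W_m$. Each of these is filtered by the $\W_{m,\xi}$, one for each linear factor of $C_\rho$.
\end{proof}

\section{Fusion of degenerate families}\label{sec:deg}

\subsection{Chiral families}

We call a family \emph{chiral of type} $+$ if
\begin{equation}\label{eq:chiral}
\Omega=-q^{3/2}\,b_{N-1}\cdots b_1\qquad\text{on }\M(N),\text{ for all }N\ge1 .
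\end{equation}
Type $-$ is defined by inverting $q^{1/2}$.

\begin{Proposition}\label{prop:chiral}
Restriction to $\cL_0$ is a monoidal equivalence from the chiral families of type $\pm$ to the TL-families. Its inverse $\Phi_\pm$ satisfies $\M\tf\Phi_\pm(\cL_0(\,\cdot\,,n))\simeq\cA_\pm^n\M$.
\end{Proposition}
\begin{proof}
Adding a strand along the dashed line of the second hole defines a homomorphism $\M\tf\cA_\pm\M'\to\cA_\pm(\M\tf\M')$. On TL-families, $\cA_\pm$ is convolution with $\cL_0(\,\cdot\,,1)$, and this homomorphism is the associativity map of $*$. By Theorem~\ref{thm:multi}, it is an isomorphism. Hence $\M\tf\cA_\pm^n\V\simeq\cA_\pm^n\M$.

The family $\cA_+^n\V$ restricts to $\cL_0(\,\cdot\,,n)$. In it, $\Omega$ carries one strand below the $n$ added strands. Slide this strand underneath the whole state. It then passes below the other $N-1$ strands and acquires a curl of weight $-q^{3/2}$. This proves \eqref{eq:chiral} for $\cA_+^n\V$, and the same argument applies to $\cA_-^n\V$.

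Since $\cL_0$ and $\Omega^{\pm1}$ generate $\cL$, a map of TL-families between chiral families of the same type is a homomorphism. Every TL-family is the cokernel of a map between sums of the $\cL_0(\,\cdot\,,n)$, so it has a unique chiral extension. Finally, chiral families are closed under fusion, by right exactness and $\cA_\pm^n\V\tf\cA_\pm^{n'}\V\simeq\cA_\pm^{n+n'}\V$.
\end{proof}

\subsection{Tilting modules}

\paragraph{Known facts.}
Let $\cU$ be the category of finite-dimensional type $1$ modules over Lusztig's quantum group $U_q(\mathfrak{sl}_2)$. Put $a\circ a'=\{|a-a'|+1,|a-a'|+3,\dots,a+a'-1\}$. We use the following standard results \cite{AT17,BFGT09,STWZ23}.
\begin{enumerate}
\item[1)] The additive idempotent completion of $\cL_0$ is the monoidal category of tilting modules. Its indecomposable objects $T_a$, with $a\ge1$, have highest weight $a-1$ and are self-dual. They are simple for $a\le\ell$.
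\item[2)] For $a,a'\le\ell$, we have $T_a\otimes T_{a'}\simeq\bigoplus_{a''\in a\bullet a'}T_{a''}$. Here $a\bullet a'$ is obtained from $a\circ a'$ by deleting $2\ell-a''$ for each of its elements $a''>\ell$.
\item[3)] Let $\ell<\infty$. The indecomposable projective modules are the $T_a$ with $a\ge\ell$, and the projective modules form a tensor ideal. The simple modules are the $E_n\otimes T_i$, with $n\ge1$ and $1\le i\le\ell$, where $E_n$ is the simple module of highest weight $(n-1)\ell$. The projective cover of $E_n\otimes T_i$ is $T_{(n+1)\ell-i}\simeq E_n\otimes T_{2\ell-i}$.
\item[4)] The $E_n$ are self-dual, and $E_n\otimes E_{n'}\simeq\bigoplus_{n''\in n\circ n'}E_{n''}$. Moreover, $\Ext^1(E_n,E_{n'})=0$ unless $\ell=2$ and $|n-n'|=1$.
\end{enumerate}
Using $\lambda\mapsto\lambda^\dag$, we view TL-families as contravariant functors on tilting modules. The representable functors $h(T)=\Hom(\,\cdot\,,T)$ have finite length. They satisfy $h(T)*h(T')\simeq h(T\otimes T')$ and $(\M*h(T))(T')\simeq\M(T'\otimes T)$. The irreducible TL-families are the heads $\rS_a$ of the $h(T_a)$. The lowest nonzero space of $\rS_a$ is one-dimensional and has $N=a-1$. By \eqref{eq:chiral},
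\begin{equation}\label{eq:PhiS}
\Phi_\pm(\rS_a)\simeq\I_{(a-1)/2,\,-q^{\pm(a+1)/2}} .
\end{equation}

\paragraph{Translation functors.}
We set $t_a^\pm\M=\M\tf\Phi_\pm(h(T_a))$. These functors commute with each other and compose like the $T_a$. They are self-adjoint, because $T_a$ is self-dual and $\Phi_\pm$ is monoidal. The symmetry of three-point spaces gives $(t_a^\pm\M,\M')\simeq(\M,t_a^\pm\M')$. Together with self-adjointness, this implies $(t_a^\pm\M)^\vee\simeq t_a^\pm(\M^\vee)$.

The family $t_a^\pm\M$ is cut out of $\cA_\pm^{a-1}\M$ by an idempotent on the added nodes, which fixes singular vectors. By Lemma~\ref{lem:lower}, if the lowest nonzero space of $\M$ is a line with label $(k,x)$ and $2k\ge a-1$, then that of $t_a^\pm\M$ is a line with label
\begin{equation}\label{eq:lowest}
\big(k-\tfrac{a-1}2,\ q^{\mp(a-1)/2}x\big).
\end{equation}

\paragraph{Restriction to projective modules.}
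Let $\ell<\infty$ and $\delta=q^\ell=\pm1$. For a TL-family $\M$ of finite length, there is a unique $\overline\M\in\cU$ with $\M(P)=\Hom(P,\overline\M)$ for $P$ projective. The functor $\M\mapsto\overline\M$ is exact, and it sends $\M*h(T)$ to $\overline\M\otimes T$. We call $\M$ \emph{minimal} if $\overline\M=0$, that is, if its composition factors are among the $\rS_a$ with $a<\ell$. For $a\ge\ell$, the module $\overline{\rS_a}$ is the head of $T_a$.

This functor has a left adjoint $\cJ$. It sends a module with projective presentation $P_1\to P_0$ to the cokernel of $h(P_1)\to h(P_0)$. We have $\overline{\cJ(E)}\simeq E$, and $\cJ(E)$ has no nonzero minimal quotient. Tensoring presentations shows that $\cJ(E)*\cJ(E')\simeq\cJ(E\otimes E')$. If $\K$ is minimal, then $\K*h(P)=0$ for $P$ projective, and hence $\K*\cJ(E)=0$.

We define $\Sigma_0=\Phi_\pm(\rS_1)=\I_{0,-q}$, for all $\ell$. For $\ell<\infty$ and $n\ge1$, we define
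\begin{equation}\label{eq:Sigma}
\Sigma_n=\Phi_+(\rS_{(n+1)\ell-1})\simeq\Phi_-(\rS_{(n+1)\ell-1})^{\delta^{n+1}},\qquad\widetilde\Sigma_n=\Phi_+(\cJ(E_n)),
\end{equation}
where the isomorphism follows from \eqref{eq:PhiS}.

\begin{Lemma}\label{lem:Sigma}
\leavevmode
\begin{enumerate}
\item[\rm(i)] $t_a^\pm\Sigma_0$ is isomorphic to $\Phi_\pm(\rS_a)$ for $a<\ell$, and is zero otherwise. Moreover, $\Sigma_0\tf\Sigma_0\simeq\Sigma_0$.
\item[\rm(ii)] For $n,n'\ge1$, we have $\Sigma_0\tf\Sigma_n=0$ and $\Sigma_n\tf\Sigma_{n'}\simeq\bigoplus_{n''\in n\circ n'}\widetilde\Sigma_{n''}$.
\item[\rm(iii)] $\widetilde\Sigma_n\simeq\Sigma_n$, except that $\widetilde\Sigma_1\simeq\V^\vee$ for $\ell\ge2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The dimension of $(\rS_1*h(T_a))(T_{a'})$ is the multiplicity of $T_1$ as a summand of $T_{a'}\otimes T_a$. It is $1$ if $a=a'<\ell$, and $0$ otherwise. The kernel of $h(T_1)\to\rS_1$ is zero for $\ell=\infty$. For $2\le\ell<\infty$, it is a quotient of $h(T_{2\ell-1})$. In both cases $\rS_1*\rS_1\simeq\rS_1*h(T_1)=\rS_1$.

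(ii) The family $\cJ(E_n)$ maps onto $\rS_{(n+1)\ell-1}$, with minimal kernel. A minimal family annihilates every quotient of a $\cJ(E)$, which gives the first claim. By right exactness, it also gives $\rS_{(n+1)\ell-1}*\rS_{(n'+1)\ell-1}\simeq\cJ(E_n)*\cJ(E_{n'})\simeq\cJ(E_n\otimes E_{n'})$.

(iii) For $a<\ell$, the multiplicity of $\rS_a$ in $h(T_{(n+1)\ell-1})$ is $\dim\Hom(T_a,T_{(n+1)\ell-1})$. It is $1$ if $a=n=1$, and $0$ otherwise. So $\cJ(E_n)$ is irreducible, except possibly for $n=1$ and $\ell\ge2$, where its length is at most two. In that case, $\V=\Phi_+(h(T_1))$ has head $\Sigma_0$ and one other composition factor, $\Sigma_1$. The relation \eqref{eq:chiral} is invariant under $\lambda\mapsto\lambda^*$, so $\V^\vee$ is chiral, of length two, with head $\Sigma_1$. The adjunction map $\widetilde\Sigma_1\to\V^\vee$ has minimal cokernel. It is therefore onto, and hence bijective.
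\end{proof}

The statements about $\Sigma_0$ are only used for $\ell\geq2$. For $\ell=1$ there is no nonzero minimal family, and we disregard them.

\subsection{Factorisation of the irreducible families}

We introduce the notation
\begin{subequations}
\begin{alignat}{2}
\I[a,b]&=\I_{(a-b)/2,\,-q^{(a+b)/2}},\qquad&&1\le a,b<\ell,\\
\I[n;i,j]&=\I_{k,\,-q^{k+j}},\quad 2k=(n+1)\ell-i-j,\qquad&&n\ge1,\quad1\le i,j\le\ell<\infty .
\end{alignat}
\end{subequations}
Up to the sign flip, these are all the degenerate irreducible families. This is clear for $\ell=\infty$. For $\ell<\infty$, the label $(k,x)$ with $k\ge0$ is degenerate exactly when $x^2\in q^{2k+2\Z}$. We then choose $i,j\in\{1,\dots,\ell\}$ such that $x=\pm q^{k+j}$ and $2k+i+j=(n+1)\ell$ with $n\in\Z_{\ge0}$. The value $n=0$ gives $\I[\ell-i,j]^\pm$. For $1\le i<2\ell$, we write $\bar\imath=\min(i,2\ell-i)$.

\begin{Lemma}\label{lem:Hom}
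\leavevmode
\begin{enumerate}
\item[\rm(i)] $\End(t_a^+t_b^-\Sigma_0)=\C$ for $a,b<\ell$.
\item[\rm(ii)] Let $\ell<\infty$, $n,n'\ge1$, $i,j<2\ell$ and $i',j'\le\ell$, and let $\Sigma$ be $\Sigma_n$ or $\widetilde\Sigma_n$. The space $\Hom\big(t_i^+t_j^-\Sigma,(t_{i'}^+t_{j'}^-\Sigma_{n'})^\eps\big)$ has dimension at most one. It vanishes unless $(n',i',j',\eps)=(n,\bar\imath,\bar\jmath,+)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) By adjunction, this space is $\Hom(t_a^+t_a^+\Sigma_0,t_b^-t_b^-\Sigma_0)$. It is the sum of the $\Hom(\Phi_+\rS_{a'},\Phi_-\rS_{b'})$, over the $a'\in a\bullet a$ and $b'\in b\bullet b$ that are less than $\ell$. These indices are odd. By \eqref{eq:PhiS}, a nonzero term has $a'=b'$, and either $a'=1$ or $q^{a'+1}=1$. The latter would imply $\ell\le(a'+1)/2$, which is impossible.

(ii) By adjunction and \eqref{eq:Sigma}, the space is $\Hom\big(\Phi_+\M,(\Phi_-\M')^{\eps'}\big)$, where $\eps'=\eps\delta^{n'+1}$ and
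\[
\overline\M=E_n\otimes T_i\otimes T_{i'},\qquad\M'=\rS_{(n'+1)\ell-1}*h(T_{j'}\otimes T_j).
\]
The family $\M'$ has no nonzero minimal subfamily. Indeed, convolution with a representable family preserves minimality, and we can use adjunction. A homomorphism $\phi$ is therefore determined by $\overline\phi:\overline\M\to\overline{\M'}$.

Each composition factor $\rS_a$ of the image of $\phi$ satisfies $\Phi_+\rS_a\simeq(\Phi_-\rS_a)^{\eps'}$. For $a\ge\ell$, \eqref{eq:PhiS} then gives $q^{a+1}=\eps'$, so $a=(n''+1)\ell-1$ with $\delta^{n''+1}=\eps'$. Thus the composition factors of the image of $\overline\phi$ are modules $E_{n''}$. For $\ell=2$ we have $\delta=-1$, and all these $n''$ have the same parity. By fact 4), the image of $\overline\phi$ is semisimple. The dimension is therefore at most
\[
\sum_{n''\,:\,\delta^{n''+1}=\eps'}\dim\Hom(\overline\M,E_{n''})\,\dim\Hom(E_{n''},\overline{\M'}).
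\]
The first factor is $\dim\Hom(E_n\otimes T_i,E_{n''}\otimes T_{i'})$. By fact 3), $E_n\otimes T_i$ has the simple head $E_n\otimes T_{\bar\imath}$. This factor is thus $1$ if $(n'',i')=(n,\bar\imath)$, and $0$ otherwise. In the same way, the second factor is $1$ if $(n'',j')=(n',\bar\jmath)$, and $0$ otherwise. Finally, $n''=n'$ forces $\eps=+$.
\end{proof}

\begin{Proposition}\label{prop:fact}
We have $\I[a,b]\simeq t_a^+t_b^-\Sigma_0$ and $\I[n;i,j]\simeq t_i^+t_j^-\Sigma_n$.
\end{Proposition}
\begin{proof}
Let $\M$ be one of the right-hand sides. Its lowest nonzero space is a line with the stated label, by \eqref{eq:PhiS} and \eqref{eq:lowest}. In the first case, we apply \eqref{eq:lowest} to $\Phi_+(\rS_a)$ if $a\ge b$, and to $\Phi_-(\rS_b)$ otherwise. The family $\M$ is self-dual and has finite length. An irreducible quotient $\I$ of $\M$ is self-dual too, so it also embeds in $\M$. The composite $\M\to\I\to\M$ is nonzero, and $\End(\M)=\C$ by Lemma~\ref{lem:Hom}. Hence $\M\simeq\I$.
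\end{proof}

\subsection{Decomposition of the products}

For $\ell<\infty$, $n\ge1$ and $1\le i,j<2\ell$, we define $\rP[n;i,j]=t_i^+t_j^-\widetilde\Sigma_n$. For $n\ge2$ and $i,j\le\ell$, this is the irreducible family $\I[n;i,j]$. Sign flips factor out of fusion, so we omit them below.

\begin{Theorem}\label{thm:deg}
The products of degenerate irreducible families are
\begin{subequations}
\begin{align}
\I[a,b]\tf\I[a',b']&\simeq\bigoplus_{\substack{a''\in a\bullet a'\\a''<\ell}}\ \bigoplus_{\substack{b''\in b\bullet b'\\b''<\ell}}\I[a'',b''],\label{eq:minmin}\\
\I[a,b]\tf\I[n;i,j]&=0,\\
\I[n;i,j]\tf\I[n';i',j']&\simeq\bigoplus_{n''\in n\circ n'}\ \bigoplus_{i''\in i\bullet i'}\ \bigoplus_{j''\in j\bullet j'}\rP[n'';i'',j''].\label{eq:loglog}
\end{align}
\end{subequations}
Each family $\rP[n;i,j]$ is indecomposable, with irreducible head $\I[n;\bar\imath,\bar\jmath]$.
\end{Theorem}
\begin{proof}
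The three formulas follow from Proposition~\ref{prop:fact}, Lemma~\ref{lem:Sigma} and fact 2).

The family $\rP=\rP[n;i,j]$ has finite length over $\cL_0$, and it is nonzero since $\overline\rP=E_n\otimes T_i\otimes T_j$. We determine its irreducible quotients. No $\W_\kappa$ has finite length over $\cL_0$, because
\[
\dim\rS_a(N)\le\tbinom N{(N-a+1)/2}-\tbinom N{(N-a-1)/2}=o\big(\dim\W_\kappa(N)\big)\qquad(N\to\infty).
\]
So these quotients are degenerate. The families $\I[a,b]^\eps$ restrict to minimal TL-families, and $\cJ(E_n)$ has no nonzero minimal quotient. By adjunction, they are not quotients of $\rP$. Among the remaining candidates, Lemma~\ref{lem:Hom}(ii) leaves only one copy of $\I[n;\bar\imath,\bar\jmath]$.
\end{proof}

For $\ell=\infty$, formula \eqref{eq:minmin} is due to Ikhlef \cite{I26}, see also \cite{A26}. For $\ell<\infty$, it is the rule expected for the centre of the semisimple quotient category \cite{M03}. As an example of \eqref{eq:loglog}, take percolation, with $q=e^{2\pi\ir/3}$ and $\beta=1$. Then $\I_{2,-1}\tf\I_{2,-1}\simeq\V^\vee$, which is indecomposable and reducible. The dual of the vacuum appears in a similar way in the triplet model at central charge zero \cite{GRW09}.

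\section{Fusion with standard families}\label{sec:nondeg}

\subsection{Products with one degenerate factor}

\begin{Theorem}\label{thm:mixed}
Let $\kappa=(k,x)$ be non-degenerate.
\begin{enumerate}
\item[\rm(i)] If $\ell<\infty$, then $\I[a,b]\tf\W_\kappa=0$ and
\begin{equation}
\I[n;i,j]\tf\W_{k,x}\simeq\bigoplus_{\nu\in J_n}\bigoplus_{A\in J_i}\bigoplus_{B\in J_j}\W_{k+(A+\nu\ell-B)/2,\ xq^{(A+\nu\ell+B)/2}} .
\end{equation}
The summands are irreducible and pairwise non-isomorphic.
\item[\rm(ii)] If $\ell=\infty$, let $\rho=(a,b,+)$. Then $\I[a,b]\tf\W_\kappa$ has one indecomposable summand for each distinct non-degenerate label $\kappa'\in\rho\cdot\kappa$, and no other. This summand has head $\W_{\kappa'}$. It is filtered by the $\W_{\kappa''}$, where $\kappa''$ runs over the elements of $\rho\cdot\kappa$ that have the same eigenvalues of $F$ and $\bar F$ as $\kappa'$.
\end{enumerate}
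\end{Theorem}
\begin{proof}
(i) We write $\I[a,b]$ as $\I[0;\ell-a,b]$, and treat all $n\ge0$ together, with $J_0=\emptyset$. The label of $\I=\I[n;i,j]$ has the resonances
\[
\rho_+=\big((n+1)\ell-i,\ j,\ +\big),\qquad\rho_-=\big(i,\ (n+1)\ell-j,\ \delta^{n+1}\big).
\]
Its other resonances are obtained by repeating $(a,b,\eps)\mapsto(a+\ell,b+\ell,\eps\delta)$. This operation only enlarges the set $\rho\cdot\kappa$.

Let $\kappa_{A,B}=(k+\frac{A-B}2,xq^{(A+B)/2})$, where $A$ and $B$ have the parities that occur in $\rho_+\cdot\kappa$. Since $x^2\notin q^{2k+2\Z}$, all these labels are non-degenerate, and two of them are never related by $(k,x)\mapsto(-k,x^{-1})$. Thus $\kappa_{A,B}=\kappa_{A',B'}$ if and only if $A-A'=B-B'\in2\ell\Z$. As $j\le\ell$, Corollary~\ref{cor:QW} shows that $\Q_{\rho_+}\tf\W_\kappa$ has pairwise distinct composition factors, all of them standard.

Two distinct irreducible standard families have no non-trivial extension. Indeed, by duality we may assume that the quotient has at most as many defects as the subfamily. Its generator then lifts to a singular vector with the same twist, which splits the extension. Hence $\Q_{\rho_+}\tf\W_\kappa$ is semisimple, and so is its quotient $\I\tf\W_\kappa$.

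By Theorem~\ref{thm:rules}, the summands of $\I\tf\W_\kappa$ are labelled by the intersection of $\rho_+\cdot\kappa$ and $\rho_-\cdot\kappa$. A common label has the form $\kappa_{A+\nu\ell,B}$ with $\nu\equiv n+1\bmod2$ and
\[
A\in J_i,\qquad B\in J_j,\qquad A+\nu\ell\in J_{(n+1)\ell-i},\qquad B-\nu\ell\in J_{(n+1)\ell-j}.
\]
Given the first two conditions, the last two hold for $|\nu|\le n-1$ and fail for $|\nu|\ge n+1$.

(ii) Here $\rho$ is the only resonance, so $\I[a,b]=\Q_\rho$. By Corollary~\ref{cor:QW}, the generalised eigenspaces of $F$ and $\bar F$ have finite length and the stated filtrations. For $\I'$ degenerate, we have $\Hom(\Q_\rho\tf\W_\kappa,\I')\simeq\Hom(\Q_\rho\tf\I',\W_\kappa)=0$ by \eqref{eq:minmin}. By Theorem~\ref{thm:rules}, the head of the product thus consists of one copy of $\W_{\kappa'}$ for each distinct non-degenerate $\kappa'\in\rho\cdot\kappa$.

It remains to see that the eigenvalues separate these labels. Suppose that $(k_1,x_1)$ and $(k_2,x_2)$ are non-degenerate, with $k_1-k_2\in\Z$ and the same eigenvalues. We choose representatives with $u_1=u_2$. If $\bar u_1=\bar u_2$, the labels are equal. Otherwise $\bar u_1\bar u_2=1$, so $x_1^2=q^{2k_2}$ and $x_2^2=q^{2k_1}$. Non-degeneracy forces $|k_1|=|k_2|$, and then $u_1=u_2$ shows again that the labels are equal.
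\end{proof}

\subsection{Products of two standard families}

\begin{Theorem}\label{thm:WW}
For any labels $\kappa_2$ and $\kappa_3$, the family $\X=\W_{\kappa_2}\tf\W_{\kappa_3}$ is filtered by the $\W_m$ with $m\ge0$ and $m+k_2+k_3\in\Z$, each occurring once. It is indecomposable unless $\kappa_2=\kappa_3=(0,\ir)$. In that case it is the direct sum of two indecomposable families, which carry the even and the odd values of $m$.
\end{Theorem}
\begin{proof}
The filtration is that of Proposition~\ref{prop:filt}. For $\kappa_2=\kappa_3=(0,\ir)$, a loop around either hole has weight zero. The parity of the number of crossings with an arc between the two holes is then preserved by the relations and by the action of $\cL$. This splits $\X$ according to the parity of $m$.

An idempotent endomorphism of $\X$ acts on each $\mathrm{gr}_m\X$ as $0$ or $1$, and it vanishes if it always acts as $0$. The theorem therefore follows from the next lemma.
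\end{proof}

\begin{Lemma}\label{lem:const}
Let $g\in\End(\X)$ act on each $\mathrm{gr}_m\X$ as a constant $g_m\in\C$. Then $g_m=g_{m+2}$ for all $m$. Unless $\kappa_2=\kappa_3=(0,\ir)$, we also have $g_m=g_{m+1}$ for all $m$.
\end{Lemma}
\begin{proof}
If $\Y$ is a quotient of $\W_m$, then $g$ acts on $(\X,\Y)$ as $g_m$. Consequently,
\begin{equation}\label{eq:link}
g_m=g_{m'}\quad\text{if some homomorphism }\W_{m'}\to\Y\text{ induces a nonzero map }(\X,\W_{m'})\to(\X,\Y).
\end{equation}
Assume that $k_2\ge k_3\ge0$. For $\eta=\pm1$ and $z^2=q^{2\eta(m+1)}$, the family $\W_{m,z}$ has a singular vector of size $2m+2$. By \eqref{eq:product}, its coefficient is
\begin{equation}\label{eq:Ceta}
C_\eta\doteq\prod_{\sigma\,:\,D_\sigma\le m}\big(1+q^{-\eta(m+1+D_\sigma)}z\,y_\sigma\big).
\end{equation}
If $g_m\ne g_{m+1}$, this vanishes for both values of $\eta$ and both signs of $z$. That requires $m\ge D_+$ and $q^{-\eta D_+}y_+=-q^{-\eta D_-}y_-=\pm1$. Equivalently, $m\geq D_+$ and
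\begin{equation}\label{eq:exc}
x_r^2=-q^{2k_r}=-q^{-2k_r}\qquad(r=2,3).
\end{equation}
So we may assume \eqref{eq:exc}, and we know that $g_m=g_{m+1}$ for $m<D_+$.

Let $q^2\ne1$. For $\rho=(2m+2,2,\eps)$, each factor of \eqref{eq:product} has the form $1\pm q$ or $1\pm q^{-1}$, and is nonzero. Hence $g_m=g_{m+2}$ for all $m$. If $D_+=0$, then $\kappa_2=\kappa_3=(0,\ir)$ and we are done. If $D_+>0$, then $q^{4k_2}=1$ forces $k_2\ge1$. The smallest $m$ is then less than $D_+$, so all the $g_m$ are equal. The case $q^2=1$ is treated in Appendix~\ref{app}.
\end{proof}

\section{Conclusion}\label{sec:concl}

Theorems~\ref{thm:deg}, \ref{thm:mixed} and~\ref{thm:WW} together decompose the fusion of any two irreducible families, for every loop weight, and Theorem~\ref{thm:rules} gives its irreducible quotients. By distributivity, they also determine the fusion of semisimple families; see \cite{IMD26} for the modules of the ADE models.

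Two problems are not addressed here. We have not described the products of general reducible families, such as those of the XXZ chain at degenerate twists. Nor have we computed the associativity maps, which would be the next ingredient for a lattice description of four-point functions.

\appendix
\section{The case $q^2=1$ of Lemma~\ref{lem:const}}\label{app}

Let $q=q_0=\pm1$, and assume \eqref{eq:exc}.

\paragraph{The case $D_+>0$.}
We must show that $g_m=g_{m+1}$ for $m\ge D_+$. We keep $x_2$ and $x_3$ fixed, and let $q$ vary near $q_0$. Choose $z_0$ with $z_0^2=q_0^{2m+2}$, and put $z_\eta=z_0(q/q_0)^{\eta(m+1)}$. Let $\theta_\eta\in\W_{m,z_\eta}(2m+2)$ be the Graham--Lehrer singular vector.

The link states of this size are permuted cyclically by $\Omega$, up to scalars. At $q=q_0$, the nonzero vectors $\theta_+$ and $\theta_-$ have the same twist, so they are proportional. We rescale them to be equal there. The two monomial prefactors in \eqref{eq:Ceta} then have a common value $M\ne0$ at $q_0$, because $C_+$ and $C_-$ agree at $q_0$ as Laurent polynomials in $x_2$ and $x_3$. By \eqref{eq:exc}, the two numbers $q_0^{m+1+D_\sigma}z_0y_\sigma$ are $1$ and $-1$. We choose the sign of $z_0$ so that $\sigma=+$ gives $-1$. Then
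\[
C_\eta=2\eta MD_+\frac{q-q_0}{q_0}+O\big((q-q_0)^2\big),\qquad
z_+-z_-=2(m+1)z_0\frac{q-q_0}{q_0}+O\big((q-q_0)^2\big).
\]
View the $\theta_\eta$ as combinations of link states with coefficients independent of $z$. For $q\neq q_0$, the vector
\[
\Theta=\theta_++(z-z_+)\frac{\theta_+-\theta_-}{z_+-z_-}
\]
is singular in $\W_m/(z-z_+)(z-z_-)\W_m$. Its pairing with the tight diagram of $\X(2m+2)$ is $C_++(z-z_+)(C_+-C_-)/(z_+-z_-)$. As $q\to q_0$, the vector $\Theta$ tends to a singular vector of $\Y=\W_m/(z-z_0)^2\W_m$. The pairing tends to
\[
\frac{2MD_+}{(m+1)z_0}\,(z-z_0),
\]
which is nonzero in $(\X,\Y)\simeq R_m/(z-z_0)^2$. By \eqref{eq:link}, we have $g_m=g_{m+1}$.

\paragraph{The case $\kappa_2=\kappa_3=(0,\ir)$.}
Here $\ell=1$ and $\cA_+\V\simeq\I[2;1,1]$. For $x^2\ne1$, Theorem~\ref{thm:mixed}(i) gives
\begin{equation}\label{eq:split}
\cA_+\W_{k,x}\simeq\W_{k+1/2,\,q^{1/2}x}\oplus\W_{k-1/2,\,q^{-1/2}x}.
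\end{equation}
Let $\X'=\W_{1/2,\,q^{1/2}\ir}\tf\W_{0,\ir}$. Since $\W_{0,\ir}^-\simeq\W_{0,\ir}$, we obtain $\cA_+\X\simeq\X'\oplus\X'^-\simeq\X'\oplus\X'$. The endomorphism $\cA_+g$ is thus a $2\times2$ matrix over $\End(\X')$. Let $g'\in\End(\X')$ be its trace.

For generic $z$, the map $g'$ acts on the line $(\X',\W_{m,z})$ as the trace of $g$ on the plane $(\cA_+\X,\W_{m,z})\simeq(\X,\cA_+\W_{m,z})$. By \eqref{eq:split}, this trace is $g_{m-1/2}+g_{m+1/2}$. Hence $g'$ acts on $\mathrm{gr}_m\X'$ as this constant. By the previous case, applied to $\X'$, the constant does not depend on $m$. Therefore $g_m=g_{m+2}$ for all $m$.\qed

\begin{thebibliography}{99}
\bibitem{GL98} J.J.~Graham and G.I.~Lehrer, The representation theory of affine Temperley--Lieb algebras, Enseign. Math. 44 (1998) 173--218.
\bibitem{GS16} A.M.~Gainutdinov and H.~Saleur, Fusion and braiding in finite and affine Temperley--Lieb categories, arXiv:1606.04530.
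\bibitem{GJS18} A.M.~Gainutdinov, J.L.~Jacobsen and H.~Saleur, A fusion for the periodic Temperley--Lieb algebra and its continuum limit, JHEP 11 (2018) 117.
\bibitem{BSA18} J.~Bellet\^ete and Y.~Saint-Aubin, On the computation of fusion over the affine Temperley--Lieb algebra, Nucl. Phys. B 937 (2018) 333--370.
\bibitem{IMD22} Y.~Ikhlef and A.~Morin-Duchesne, Fusion in the periodic Temperley--Lieb algebra and connectivity operators of loop models, arXiv:2105.10240.
\bibitem{IMD24} Y.~Ikhlef and A.~Morin-Duchesne, Fusion of irreducible modules in the periodic Temperley--Lieb algebra, arXiv:2312.14837.
\bibitem{IMD25} Y.~Ikhlef and A.~Morin-Duchesne, Fusion in the periodic Temperley--Lieb algebra: general definition of a bifunctor, arXiv:2509.11756.
\bibitem{I26} Y.~Ikhlef, On a class of affine Temperley--Lieb modules, arXiv:2611.28389.
\bibitem{A26} M.~Alqady, The Drinfeld center of the generic Temperley--Lieb category, arXiv:2603.28970.
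\bibitem{DGG14} P.~Das, S.K.~Ghosh and V.P.~Gupta, Drinfeld center of planar algebra, arXiv:1203.3958.
\bibitem{JY25} D.~Jaklitsch and M.~Yamashita, The braided monoidal structure of tube algebra representations, arXiv:2511.08482.
\bibitem{JNRR25} J.L.~Jacobsen, R.~Nivesvivat, S.~Ribault and P.~Roux, Three-point functions in critical loop models, arXiv:2510.04701.
\bibitem{T95} J.~Teschner, On the Liouville three-point function, Phys. Lett. B 363 (1995) 65--70.
\bibitem{FG00} C.~Frohman and R.~Gelca, Skein modules and the noncommutative torus, Trans. Amer. Math. Soc. 352 (2000) 4877--4888.
\bibitem{M03} M.~M\"uger, From subfactors to categories and topology II, J. Pure Appl. Algebra 180 (2003) 159--219.
\bibitem{GV13} A.M.~Gainutdinov and R.~Vasseur, Lattice fusion rules and logarithmic operator product expansions, arXiv:1203.6289.
\bibitem{B15} J.~Bellet\^ete, Fusion rules for the Temperley--Lieb algebra and its dilute generalisation, arXiv:1505.02112.
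\bibitem{PSA23} T.~Pinet and Y.~Saint-Aubin, Spin chains as modules over the affine Temperley--Lieb algebra, arXiv:2205.02649.
\bibitem{AT17} H.H.~Andersen and D.~Tubbenhauer, Diagram categories for $U_q$-tilting modules at roots of unity, Transform. Groups 22 (2017) 29--89.
\bibitem{BFGT09} P.V.~Bushlanov, B.L.~Feigin, A.M.~Gainutdinov and I.Yu.~Tipunin, Lusztig limit of quantum $\mathfrak{sl}(2)$ at root of unity and fusion of $(1,p)$ Virasoro logarithmic minimal models, Nucl. Phys. B 818 (2009) 179--195.
\bibitem{STWZ23} L.~Sutton, D.~Tubbenhauer, P.~Wedrich and J.~Zhu, $\mathrm{SL}_2$ tilting modules in the mixed case, Selecta Math. 29 (2023) 39.
\bibitem{GRW09} M.R.~Gaberdiel, I.~Runkel and S.~Wood, Fusion rules and boundary conditions in the $c=0$ triplet model, J. Phys. A 42 (2009) 325403.
\bibitem{IMD26} Y.~Ikhlef and A.~Morin-Duchesne, Temperley--Lieb modules and local operators for critical ADE models, arXiv:2602.15742.
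\end{thebibliography}

\end{document}
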